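\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\pisc}{\pi_{\mathrm{s.c.}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{subsection}
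\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Mixed $L$-packets of $G_2$]{Mixed $L$-packets of $G_2$ in every residue characteristic: types and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p$-adic field and every ramified character $\eta$ of order $2$ or $3$, wild characters included, we construct the supercuspidal representations of $G_2$ that form a stable $L$-packet with the discrete series $\pi(\eta)$. This removes all restrictions on $p$ from a theorem of Suzuki and Xu. We also find types for most of the other mixed packets of positive depth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

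Let $F$ be a finite extension of $\Q_p$ and let $G$ be the split group $G_2$ over $F$. A character $\eta$ of $F^\times$ of order $\ell\in\{2,3\}$ gives a generic discrete series $\pi(\eta)$ inside a principal series. Its $L$-packet is mixed: the other $\ell-1$ members are supercuspidal. In this article we construct those members for every $p$ and every ramified $\eta$.

Suzuki and Xu \cite{SX} did this in the setting of \cite{AX}, where $p\ne2,3$ and $\eta$ is tame. They showed that exactly one way of matching $\pi(\eta)$ with their depth-zero supercuspidals is stable. Their proof uses \cite{DK} and inherits its restrictions on $p$. Takanashi \cite{Tak} has since proved stability and the endoscopic character identities, for all $p$, for the packets of Gan and Savin \cite{GS2}. Those packets are defined by theta lifting, and his theorem does not give inducing data for their members.

We define a representation $\omega^\eta_\cusp$ of a maximal parahoric subgroup $G_x$ (Definition~\ref{def:main}) and put $\pisc(\eta)=\cInd_{G_x}^G\omega^\eta_\cusp$. Our main result (Theorems~\ref{thm:two} and~\ref{thm:three}) is that, with no hypothesis on $F$, the $L$-packet of $\pi(\eta)$ is
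\[
\{\pi(\eta),\pisc(\eta)\}\quad(\ell=2),\qquad
\{\pi(\eta),\pisc(\eta),\pisc(\eta)^\vee\}\quad(\ell=3),
\]
and no other matching is stable. The principal new case is $p=\ell$. There $\eta$ is wild, and $\pisc(\eta)$ has the same positive depth as $\eta$. It comes from a character of an unramified torus that has no Howe factorization, so the recipe of \cite{Kal} does not apply. Other constructions in small residue characteristic are given in \cite{Fam,FS}.

The remaining ramified mixed packets are attached to supercuspidal representations $\tau$ of $\PGL_2(F)$. For $\tau$ of positive depth, outside two exceptional cases, Theorem~\ref{thm:tau} describes the inducing representation on the pro-$p$ radical of $G_x$ and gives an integral formula for its character. This is less complete than our result for $\pi(\eta)$; see Remark~\ref{rem:open}.

The proof has two steps. We first evaluate the endoscopic identity near $1$ (\S\ref{sec:tame}) or near an element $s$ of order prime to $p$ (\S\ref{sec:s2}, \S\ref{sec:s3}). This locates the supercuspidal members among finitely many candidates. We then select the right ones by Fourier coefficients along the Heisenberg parabolic. These take the place of the Gelfand--Graev characters in \cite{SX} and make sense in every depth. The idea of reading types from character values through the Glauberman correspondence is due to Bushnell and Henniart \cite{BH}; compare also \cite{CO}. Our irreducibility criterion is a rational form of that of Reeder and Yu \cite{RY}; see also \cite{Fam}.

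Stability itself is imported from \cite{Tak}. What is new here is the construction and the identification. Note that \cite{Tak} assumes the twisted weighted fundamental lemma, for which it refers to work of Halleck-Dub\'e, and our results share this dependence.

\section{Preliminaries}

Write $\cO,\p,\varpi,k,v$ for the integers, maximal ideal, a uniformizer, the residue field and the valuation of $F$, and let $q=|k|$. Fix a character $\psi$ of $F$ that is trivial on $\p$ but not on $\cO$. We identify $F$-groups with their groups of $F$-points, and give compact groups Haar measure of mass one. The character of $\pi$ is the locally integrable function $\Ch_\pi$. Fix a split maximal torus $T\subset G$ with root system $\Phi$ and Weyl group $W$. Let $\alpha$ (short) and $\beta$ (long) be the simple roots, and let $\lambda=3\alpha+2\beta$. Throughout, $\ell\in\{2,3\}$.

\subsection{Stability of $L$-packets}\label{sec:packets}

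Put
\[
\Phi_H=\{a\in\Phi:\langle\lambda,a^\vee\rangle\equiv0\bmod\ell\}.
\]
This is $\{\pm\alpha,\pm\lambda\}$ if $\ell=2$, and the set of short roots if $\ell=3$. Its Weyl group is the stabilizer in $W$ of $\lambda$ modulo $\ell$. The split group $H$ with torus $T$ and roots $\Phi_H$ is $\SO_4$ or $\PGL_3$. It is the endoscopic group attached to $\kappa=\lambda(e^{2\pi i/\ell})\in T^\vee$.

If $\eta^\ell=1$, then $\lambda\circ\eta\colon W_F\to Z(H^\vee)$ defines a character $\eta_H$ of $H$. Let $\Pi_\eta$ be the Gan--Savin packet whose parameter comes from $\sigma=\eta_H\St_H$. If $\ell=2$, $\delta\in\{\alpha,\lambda\}$, and $\tau$ is a discrete series of $\PGL_2(F)$, we also consider the pullback $\sigma$ of $\tau\boxtimes\St$ along $H\to\PGL_2\times\PGL_2$, with $\tau$ on the factor with root $\delta$. This $\sigma$ is irreducible and gives a packet $\Pi_{\tau,\delta}$. Thus $\Pi_{\eta\St,\delta}=\Pi_\eta$. By \cite[\S3.5]{GS1} and \cite{GS2}, completed at $p=3$ in \cite{Tak}, the mixed packets are as follows.
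\begin{enumerate}
\item For $\eta$ of order $\ell$, the packet $\Pi_\eta=\Pi_{\eta^{-1}}$ has component group $\langle\kappa\rangle$. It consists of $\pi(\eta)$ and $\ell-1$ non-generic supercuspidals. It determines the pair $\{\eta,\eta^{-1}\}$.
\item The packet $\Pi_1$ has component group $S_3$. The trivial character corresponds to an Iwahori-spherical representation $\pi(1)$. The sign character corresponds to the non-generic depth-zero supercuspidal $\pisc[1]$ induced from the cuspidal unipotent representation $G_2[1]$.
\item For $\tau$ supercuspidal, $\Pi_{\tau,\delta}$ has component group $\langle\kappa\rangle$. It consists of a generic non-supercuspidal representation and a supercuspidal one.
\end{enumerate}
Write $\varepsilon_\pi$ for the enhancement of $\pi$. It is trivial when $\pi$ is generic.

\begin{theorem}[{Takanashi \cite[Theorem 31.1]{Tak}}]\label{thm:tak}
Let $\Pi$ be the packet attached to one of the representations $\sigma$ above. Then $\sum_{\pi\in\Pi}\dim(\varepsilon_\pi)\Ch_\pi$ is stable, and for strongly regular $\gamma\in G$,
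\begin{equation}\label{eq:ecr}
\Theta(\gamma):=\sum_{\pi\in\Pi}\tr\varepsilon_\pi(\kappa)\,\Ch_\pi(\gamma)=\sum_{\gamma_H}\Delta(\gamma_H,\gamma)\,\Ch_\sigma(\gamma_H).
\end{equation}
The same holds for $\kappa^{-1}$ and its transfer factor.
\end{theorem}

Here $\Delta$ is the Whittaker-normalized transfer factor with the term $\Delta_{\mathrm{IV}}$ inverted, so that $|\Delta|=|D_H|^{1/2}|D_G|^{-1/2}$. The sum runs over the stable classes of $H$ that match $\gamma$. These correspond to the Galois-fixed Weyl conjugates of $\kappa$ in the dual of the centralizer $T_\gamma$. We write $\Theta_\eta$ for $\Theta$ when $\Pi=\Pi_\eta$.

\begin{lemma}\label{lem:unr}
Fix an unramified elliptic maximal torus of $G$ and an admissible isomorphism $\gamma\mapsto\gamma_H$ onto a torus of $H$. Then $\Delta(\gamma_H,\gamma)$ is nonzero and depends only on the numbers $v(a(\gamma)-1)$ for roots $a$ outside $H$. If Frobenius acts by $-1$, it is a constant times $\prod_{\pm a}(-q)^{v(a(\gamma)-1)}$, the product being over pairs of such roots.
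\end{lemma}
\begin{proof}
Use unramified $\chi$-data in \cite[\S3]{LS}. The terms $\Delta_{\mathrm I}$ and $\Delta_{\mathrm{III}_1}$ are constant. The term $\Delta_{\mathrm{III}_2}$ is a character with unramified parameter, so it is trivial on our compact torus. The terms $\Delta_{\mathrm{II}}$ and $\Delta_{\mathrm{IV}}^{-1}$ give the stated dependence.
\end{proof}

\begin{lemma}\label{lem:atomic}
Let $\eta$ have order $\ell$. In a stable finite linear combination of discrete series characters, all members of $\Pi_\eta$ have the same coefficient.
\end{lemma}
\begin{proof}
For elliptic $\gamma$, the classes in the stable class of $\gamma$ form a torsor under $H^1(F,T_\gamma)$. On it $\Delta(\gamma_H,\cdot)$ transforms by a nontrivial character. So a stable character is orthogonal to $\Theta_\eta$ for the elliptic pairing, and likewise with $\kappa^{-1}$ in place of $\kappa$. Discrete series characters are orthonormal for this pairing, and the claim follows.
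\end{proof}

\subsection{Parahoric subgroups}

Let $x$ be the vertex with $\alpha(x)=1/\ell$ and $\beta(x)=0$. Its stabilizer $G_x$ is a parahoric subgroup, with Moy--Prasad filtration $G_{x,r}$ and pro-$p$ radical $G_{x+}$. Let $\sG$ be the reductive quotient and $\Phi_x$ its root system. If $\ell=2$, then $\sG=\SO_4$ and $\Phi_x=\{\pm\beta,\pm(2\alpha+\beta)\}$. If $\ell=3$, then $\sG=\SL_3$ and $\Phi_x$ consists of the long roots. In both cases $\Phi_x\cap\Phi_H=\emptyset$, and $W(\Phi_x)\cap W(\Phi_H)$ is generated by a rotation $c$ of order $\ell$.

Let $F'/F$ be unramified of degree $\ell$, with residue field $k'$ and norm $\Nm$. Choose a maximal torus $S\subset G$, split by $F'$, whose apartment contains $x$ and whose reduction $\sS\subset\sG$ is anisotropic. Identify its root datum with that of $T$ so that $\sG$ has roots $\Phi_x$ and Frobenius acts by $c$. Then
\[
S=A\times S_+,\qquad S_+=S\cap G_{x+},\qquad A\cong\sS(k).
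\]
For $\ell=2$ we have $A=X_*(S)\otimes\mu_{q+1}$. Every root is primitive in $X^*(S)$, so it maps $A$ onto $\mu_{q+1}$. For $\ell=3$ the group $A$ is cyclic of order $q^2+q+1$. A root $a$ and its conjugate $ca$ span a sublattice of index $1$ or $3$, so every root is injective on $A$ when $p=3$.

\begin{definition}
An irreducible representation $\omega$ of $G_x/G_{x,r+}$ is \emph{cuspidal of depth $r$} if $\omega^{G_{x,r}\cap G_{y,r+}}=0$ for every point $y\ne x$ of the building.
\end{definition}

The image of $G_{x,r}\cap G_{y,r+}$ in $G_{x,r}/G_{x,r+}$ is generated by the root groups that are positive on $y-x$, in an apartment containing $x$ and $y$. So for $r=0$ this is the usual notion for $\sG(k)$.

\begin{lemma}\label{lem:cind}
If $\omega$ is cuspidal of depth $r$, then $\pi=\cInd_{G_x}^G\omega$ is irreducible and supercuspidal of depth $r$, and $\pi^{G_{x,r+}}=\omega$. It is the only irreducible representation of $G$ containing $\omega$.
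\end{lemma}
\begin{proof}
By Mackey's formula, $\pi^{G_{y,r'+}}$ is a sum of spaces $\omega^{G_x\cap G_{gy,r'+}}$. For $r'\le r$ such a space vanishes unless $gy=x$ and $r'=r$. This gives the depth and the invariants. Hence only $G_x$ intertwines $\omega$, so $\pi$ is irreducible and supercuspidal. The last claim is Frobenius reciprocity.
\end{proof}

For $r>0$, the characters of $G_{x,r}/G_{x,r+}$ have the form $\psi\circ\Lambda$ with $\Lambda$ a $k$-linear functional. For integral $r$ this quotient is $\Lie\sG(k)$. We then call $\Lambda$ \emph{regular} if, over $\bar k$, it kills the root spaces of $\sS$ and $\Lambda(da^\vee(1))\ne0$ for all $a\in\Phi_x$.

\begin{lemma}\label{lem:regular}
Let $r\ge1$ be an integer and let $\Lambda$ be regular. Every irreducible representation of $G_x/G_{x,r+}$ containing $\psi\circ\Lambda$ is cuspidal of depth $r$. Every element of $\sG(k)$ carrying $\Lambda$ to $\pm\Lambda$ normalizes $\sS$.
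\end{lemma}
\begin{proof}
The simply connected cover of $\sG$ is a product of copies of $\SL_\ell$. On each copy, $\Lambda$ pulls back to $\tr(Z\,\cdot\,)$ for some $Z\in\mathfrak{gl}_\ell(k)$, unique up to adding a scalar. By regularity, $Z$ lies in the subfield $k'\subset\mathfrak{gl}_\ell(k)$ that defines the torus, and has distinct eigenvalues. So $Z$ generates $k'$, which proves the second claim. If $\Lambda$ killed the nilradical of a proper parabolic over $k$, then some $Z$ would preserve a proper nonzero subspace of $k^\ell$. This is impossible. The same applies to all $\sG(k)$-conjugates of $\Lambda$, which proves the first claim.
\end{proof}

\subsection{Fourier coefficients}

Let $P=MN$ be the Heisenberg parabolic. The center of $N$ is the root group of $\lambda$, and its other roots are $i\alpha+\beta$ for $0\le i\le3$. A binary cubic form $f=\sum f_iX^{3-i}Y^i$ defines a character of $N$ by
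\[
\psi_f(x_{i\alpha+\beta}(u))=\psi(f_iu).
\]
We choose the signs in the Chevalley system as in \cite{GGS}, so that $M\cong\GL_2$ acts on forms by substitution twisted by $\det^{-1}$. The $M$-orbits of nondegenerate forms correspond to \'etale cubic algebras $E_f$, and the $\GL_2(\cO)$-orbits of integral forms correspond to cubic rings over $\cO$ \cite[\S4]{GGS}. Put
\[
m_E(\pi)=\dim\Hom_N(\pi,\psi_f),\qquad E_f\cong E.
\]
For $\eta$ of order $\ell$, let $F_\eta/F$ be the associated cyclic extension and put $E_\eta=F^{3-\ell}\times F_\eta$. Put $E_1=F^3$.

\begin{proposition}\label{prop:fourier}
Let $\eta$ have order $\ell$, ramified or not, and let $\pi\in\Pi_\eta$ be supercuspidal. Then $m_E(\pi)\ne0$ if and only if $E\cong E_\eta$.
\end{proposition}
\begin{proof}
Let $\ell=3$ and let $D_3$ be a cubic division algebra. Consider the minimal representation for the dual pair $PD_3^\times\times G$. Its $(N,\psi_f)$-coinvariants are $C^\infty(E_f^\times\backslash D_3^\times)$ if $E_f$ is a field, and zero otherwise \cite{Sav,GS1}. So the lift of $\eta^{\pm1}\circ\Nrd$ has $m_E\ne0$ exactly when $E$ is a field whose norms lie in $\ker\eta$, that is, when $E\cong F_\eta$. These two lifts are irreducible, distinct and non-generic by \cite{GS1}, and lie in $\Pi_\eta$ by \cite[Main Theorem (iv)]{GS2}. So they are its two supercuspidal members.

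Let $\ell=2$. Let $Q$ be the other standard maximal parabolic, and let $\nu=|\det|$. For $\eta^2=1$, let $J(\eta)$ be the Langlands quotient of $I_Q(\nu\otimes(1\times\eta))$. The composition series in \cite[\S4]{Mui} give
\[
\pi(\eta)-J(\eta)=I_P(\nu^{1/2}\eta\St)-I_Q(\nu^{1/2}\,\eta\circ\det)
\]
in the Grothendieck group, also for $\eta=1$. Near $1$, the character of the right side is independent of $\eta$. By \eqref{eq:ecr}, so is $\Theta_\eta$. Since $\kappa$ is a transposition in $S_3$, we have $\Theta_1=\Ch_{\pi(1)}-\Ch_{\pisc[1]}$. Therefore
\[
\Ch_{J(\eta)}-\Ch_\pi=\Ch_{J(1)}-\Ch_{\pisc[1]}\qquad\text{near }1.
\]
The representations $J(\eta)$, $J(1)$, $\pisc[1]$ lie in the cubic unipotent Arthur packets of $E_\eta$, $E_1$, $E_1$, where they correspond to one-dimensional characters. By \cite{HMS,GGJ} they are non-generic, with $m_E=1$ for that algebra and $m_E=0$ for all others. For a non-generic irreducible representation, $m_E$ is the coefficient of the subregular orbit attached to $E$ in the local character expansion \cite{MW,Var}. Hence $m_E(\pi)=m_E(J(\eta))$.
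\end{proof}

Put $N_x=N\cap G_x$. For an integer $t\ge0$, call $f$ \emph{$t$-Eisenstein} if $v(f_i)\ge i/\ell-t$ for all $i$, with equality for $i=0$ and $i=\ell$. By the Newton polygon, $E_f$ is then $F^{3-\ell}\times E'$ with $E'/F$ totally ramified of degree $\ell$.

\begin{lemma}\label{lem:eisenstein}
Let $\omega$ be cuspidal of integral depth $t$. Then $m_E(\cInd_{G_x}^G\omega)\ne0$ if and only if $\omega|_{N_x}$ contains $\psi_f$ for some $t$-Eisenstein $f$ with $E_f\cong E$. In that case it contains $\psi_f$ for every such $f$.
\end{lemma}
\begin{proof}
By Mackey's formula,
\[
\Hom_N(\cInd\omega,\psi_f)=\prod_{g\in N\backslash G/G_x}\Hom_{N\cap gG_xg^{-1}}({}^g\omega,\psi_f).
\]
The double cosets $PwG_x$ correspond to the $W(\Phi_x)$-orbits of long roots $w^{-1}\lambda$. If $\ell=3$ there is one orbit. If $\ell=2$ there is the orbit of $\lambda$ and the orbit $\{\pm\beta\}$. The latter contributes nothing, because by cuspidality $\omega$ has no vector fixed by the $\beta$-root group of $G_x$. So only $g\in M$ contribute. Thus $m_E\ne0$ exactly when $\omega|_{N_x}$ contains some $\psi_f$ with $E_f\cong E$.

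Such a $\psi_f$ is trivial on $N\cap G_{x,t+}$, so $v(f_i)\ge i/\ell-t$. The simple roots of $\Phi_x$ are $\beta$ and $\ell\alpha+\beta$. If the inequality were strict for $i=0$ or $i=\ell$, then $\psi_f$ would be trivial, in depth $t$, on the radical of a maximal parabolic of $\sG$. This contradicts cuspidality, so $f$ is $t$-Eisenstein.

Finally, if $f$ is $t$-Eisenstein, the cubic ring of $\varpi^tf$ is $\cO[X]/(\varpi^tf(X,1))$. This is $\cO_{E'}$ if $\ell=3$, and the fiber product $\cO\times_k\cO_{E'}$ if $\ell=2$. So two $t$-Eisenstein forms with the same algebra differ by an element of $\GL_2(\cO)$. After scaling by $\varpi^t$, both reduce to multiples of $X^3$. Hence that element lies in the Iwahori subgroup $M\cap G_x$, which normalizes $N_x$.
\end{proof}

\subsection{The Glauberman correspondence}\label{sec:glauberman}

Let a finite abelian group $B$ of order prime to $p$ act on a pro-$p$ group $K$. Applying \cite[Chapter 13]{Isa} to finite quotients gives a canonical bijection $\xi\mapsto\rho_\xi$ from the irreducible smooth representations of $K^B$ to the $B$-stable ones of $K$. It has the following properties.
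\begin{enumerate}
\item The restriction of $\rho_\xi$ to $K^B$ contains $\xi$.
\item The bijection commutes with inflation, and can be computed in stages along a subgroup of $B$.
\item There is a unique extension $\tilde\rho_\xi$ to $B\ltimes K$ whose determinant is trivial on $B$. If $B=\langle s\rangle$, then $\tr\tilde\rho_\xi(su)=\pm\tr\xi(u)$ for $u\in K^s$, with a constant sign.
\end{enumerate}
In each finite quotient, $sK$ is the disjoint union of the $K$-conjugates of $sK^s$. So for an integrable function $\varphi$ on $sK$ that is invariant under conjugation by $K$,
\begin{equation}\label{eq:coset}
\int_K\varphi(sg)\,dg=\int_{K^s}\varphi(su)\,du.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $s\in A$, let $K=G_{x+}$, and let $\xi$ be an irreducible representation of $K^s$. If $\int_{K^s}\Theta(su)\overline{\tr\xi(u)}\,du\ne0$, then some member of $\Pi$ contains $\rho_\xi$.
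\end{lemma}
\begin{proof}
By \eqref{eq:coset}, the integral is $\pm\int_K\Theta(sg)\overline{\tr\tilde\rho_\xi(sg)}\,dg$. The test function appearing here acts by zero on any representation that does not contain $\rho_\xi$.
\end{proof}

\section{The supercuspidal representation $\pisc(\eta)$}

In this section $\eta$ is ramified of order $\ell$, with conductor $\p^{t+1}$. Thus $t=0$ if $p\ne\ell$, and $t\ge1$ if $p=\ell$. Let $\eta_0$ be an unramified character of order $\ell$.

\subsection{Construction}\label{sec:construction}

Let $\theta$ be the character of $S$ with parameter $\lambda\circ\eta$. It is the pullback of $\eta_H$ to $S$, and is given by
\begin{equation}\label{eq:theta}
\theta(\Nm\,\mu(z))=\eta(\Nm\,z)^{\langle\lambda,\mu\rangle},\qquad\mu\in X_*(S),\ z\in\cO_{F'}^\times.
\end{equation}
Norms are surjective on each step of the filtration. So $\theta$ has depth $t$ and depends only on $\eta|_{\cO^\times}$. The coroots on which it is trivial are those of $\Phi_H$, which is not a Levi subsystem.

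If $p\ne\ell$, let $R_\eta$ be the inflation to $G_x$ of the Deligne--Lusztig representation $R_\sS(\theta)$. If $p=\ell$, then $\theta$ is trivial on $A$, and the centralizer of $A$ in $G_{x+}$ is $S_+$. Let $\rho_\theta$ be the Glauberman correspondent of $\theta|_{S_+}$ for the action of $A$ on $G_{x+}$. For a character $\chi$ of $A$, put
\[
R_\eta(\chi)=\Ind_{AG_{x+}}^{G_x}(\chi\otimes\tilde\rho_\theta),\qquad R_\eta=R_\eta(1).
\]
Let $g$ be the minimal polynomial of a uniformizer of $F_\eta$. The form
\[
f_\eta=\varpi^{-t}X^{3-\ell}Y^\ell g(X/Y)
\]
is $t$-Eisenstein with algebra $E_\eta$.

\begin{definition}\label{def:main}
Let $\omega^\eta_\cusp$ be the irreducible constituent of $R_\eta$ whose restriction to $N_x$ contains $\psi_{f_\eta}$. Put $\pisc(\eta)=\cInd_{G_x}^G\omega^\eta_\cusp$.
\end{definition}

We will see that $R_\eta$ has $\ell$ constituents, all cuspidal of depth $t$, and that exactly one of them contains $\psi_{f_\eta}$. By Lemma~\ref{lem:eisenstein}, any other $t$-Eisenstein form with algebra $E_\eta$ selects the same constituent. Using $-f_\eta$ and $R_{\eta^{-1}}=R_\eta^\vee$, we then get
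\begin{equation}\label{eq:dual}
\pisc(\eta^{-1})=\pisc(\eta)^\vee.
\end{equation}

\subsection{The tame case: characters near $1$}\label{sec:tame}

Let $p\ne\ell$, so that $\ell$ divides $q-1$. The image $\sU$ of $N_x$ in $\sG(k)$ is a maximal unipotent subgroup. Its nondegenerate characters are the $\psi_f$ with $f$ $0$-Eisenstein. They form $\ell$ orbits under the split torus $\sT(k)$. The orbits are distinguished by $E_f$ and permuted transitively by $\sG_{\mathrm{ad}}(k)$.

We use the following facts, which come from embedding $\sG$ in a group of type $A$ with connected center \cite[Chapter 14]{DM}. Let $\sS'\in\{\sT,\sS\}$, and let $\theta'$ be a character of $\sS'(k)$ that is nonsingular, i.e.\ nontrivial on the norm of every coroot. Then $R_{\sS'}(\theta')$ is a multiplicity-free representation containing each nondegenerate character once. Its constituents are permuted transitively by $\sG_{\mathrm{ad}}(k)$. Their number is the order of the stabilizer of $\theta'$ in the rational Weyl group. The constituents obtained for $\sS'=\sS$ are exactly the cuspidal representations.

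By \eqref{eq:theta}, $\theta$ is nonsingular with stabilizer $\langle c\rangle$. So Definition~\ref{def:main} makes sense.

\begin{proposition}\label{prop:tame}
If $p\ne\ell$, the supercuspidal members of $\Pi_\eta$ are $\pisc(\eta^{\pm1})$.
\end{proposition}
\begin{proof}
For $f$ $0$-Eisenstein, let $n(\pi,f)$ be the multiplicity of $\psi_f$ in $\pi^{G_{x+}}$. It is an integral of $\Ch_\pi$ over the pro-$p$ group $N_xG_{x+}$. Characters of $H$ of order $\ell$ are trivial on topologically unipotent elements. So $\Theta_\eta=\Theta_{\eta_0}$ on $N_xG_{x+}$, by \eqref{eq:ecr}.

The $G_{x+}$-invariants of a supercuspidal representation are cuspidal \cite{MP}. Since $E_{\eta_0}$ is unramified, Proposition~\ref{prop:fourier} and Lemma~\ref{lem:eisenstein} show that they vanish for the supercuspidal members of $\Pi_{\eta_0}$. Writing $\pi_j$ for the supercuspidal members of $\Pi_\eta$, we get
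\begin{equation}\label{eq:whittaker}
n(\pi(\eta),f)+\sum_{j=1}^{\ell-1}\varepsilon_{\pi_j}(\kappa)\,n(\pi_j,f)=n(\pi(\eta_0),f).
\end{equation}
The right side is independent of $f$. Indeed, $\pi(\eta_0)^{G_{x+}}$ is a sum of unipotent representations, and these are stable under $\sG_{\mathrm{ad}}(k)$.

We claim that $n(\pi(\eta),f)$ does depend on $f$. Let $\chi=\eta\circ\lambda$ on $\sT(k)$. As a $T(\cO)$-module, the Jacquet module of $\pi(\eta)$ is the sum of the distinct $W$-conjugates of $\chi$, each once \cite[\S4]{Mui}. By \cite[Proposition 6.7]{MP}, so is the space of $\sU$-invariants in $\pi(\eta)^{G_{x+}}$. All constituents of $\pi(\eta)^{G_{x+}}$ lie in the principal series. So it consists of exactly one of the $\ell$ constituents of $R_\sT(\chi)$ and, if $\ell=2$, one constituent of $R_\sT(\eta\circ\beta)$. The first is generic for exactly one of the $\ell$ orbits. The second is a character twist of a unipotent representation. This proves the claim.

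If $\ell=3$, the imaginary part of \eqref{eq:whittaker} gives $n(\pi_1,f)=n(\pi_2,f)$. So for either $\ell$, every $\pi_j$ has nonzero $G_{x+}$-invariants, and $\pi_j=\cInd\omega_j$ with $\omega_j\subset R_\sS(\theta_j)$ and $\theta_j$ nonsingular. By Proposition~\ref{prop:fourier} and Lemma~\ref{lem:eisenstein}, $\omega_j$ contains $\psi_f$ exactly when $E_f\cong E_\eta$. So $R_\sS(\theta_j)$ is reducible, and $\theta_j$ has a nontrivial stabilizer.

If $\ell=3$, the rational Weyl group is $\langle c\rangle$, so $\theta_j$ has order $3$ and equals $\theta^{\pm1}$. If $\ell=2$, a character fixed by a reflection is singular, because roots map $A$ onto $\mu_{q+1}$. So $\theta_j$ is fixed by $-1$. It is therefore one of the two nonsingular quadratic characters, and both are conjugate to $\theta$. In all cases $\omega_j=\omega_\cusp^{\eta^{\pm1}}$. For $\ell=3$ both signs occur, since $\pi_1\not\cong\pi_2$.
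\end{proof}

\subsection{The wild case: representations of $G_x$}

Now let $p=\ell$.

\begin{lemma}\label{lem:clifford}
\begin{enumerate}
\item The irreducible representations of $G_x$ containing $\rho_\theta$ are the constituents of the $R_\eta(\chi)$. They are cuspidal of depth $t$.
\item If $\chi\ne1$, then $R_\eta(\chi)$ is irreducible. The representation $R_\eta$ is a sum of $\ell$ inequivalent irreducible representations.
\item If $\ell=3$, then $R_\eta$ and $R_{\eta^{-1}}$ have no common constituent.
\end{enumerate}
\end{lemma}
\begin{proof}
By \S\ref{sec:glauberman}, $\rho_\theta$ factors through $G_{x+}/G_{x,t+}$. The central subgroup $G_{x,t}/G_{x,t+}$ acts by an $A$-invariant character $\psi\circ\Lambda$ that agrees with $\theta$ on $S\cap G_{x,t}$. No root is trivial on $A$, so $\Lambda$ kills the root spaces of $\sS$.

Write $\eta(1+\varpi^ty)=\psi(by)$ with $b\in k^\times$. The space $\Lie\sS(k)$ is spanned by the elements $\Tr_{k'/k}(\mu\otimes z)$. By \eqref{eq:theta}, $\Lambda$ takes the value $b\langle\lambda,\mu\rangle\Tr_{k'/k}z$ on such an element. Since $c$ fixes $\lambda$ modulo $p$, this says that $\Lambda=b\,d\lambda$ on $\Lie\sS$. As $\Phi_x\cap\Phi_H=\emptyset$, the functional $\Lambda$ is regular. Now (1) follows from Frobenius reciprocity and Lemma~\ref{lem:regular}.

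An element of $\sG(k)$ fixing $\Lambda$ normalizes $\sS$ and fixes $\lambda$ modulo $p$, so it acts on $\sS$ through $\langle c\rangle$. Conversely, $c$ is represented by some $n\in G_x$ normalizing $S$. This $n$ preserves $A$ and $\theta$, hence also $\rho_\theta$ and $\tilde\rho_\theta$. So the stabilizer of $\rho_\theta$ in $G_x$ is $\langle n\rangle AG_{x+}$, which contains $AG_{x+}$ as a normal subgroup of index $\ell$. The endomorphism $1-c$ divides $\ell$, and $|A|$ is prime to $\ell$, so $c$ fixes no $\chi\ne1$. Clifford theory gives (2).

If $\ell=3$, the whole rational Weyl group of $\sS$ is $\langle c\rangle$. By Lemma~\ref{lem:regular}, $\Lambda$ and $-\Lambda$ are then not conjugate under $\sG(k)$, which gives (3).
\end{proof}

\begin{proposition}\label{prop:wild}
Let $p=\ell$. Suppose that, for every ramified $\eta$ of order $\ell$, some member of $\Pi_\eta$ contains $\rho_\theta$. Then exactly one constituent of $R_\eta$ contains $\psi_{f_\eta}$, and the supercuspidal members of $\Pi_\eta$ are $\pisc(\eta^{\pm1})$.
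\end{proposition}
\begin{proof}
The characters $\eta^{(j)}=\eta\eta_0^j$, for $j\in\Z/\ell$, give the same $\theta$ and pairwise non-isomorphic algebras. Put $\psi_j=\psi_{f_{\eta^{(j)}}}$. By hypothesis and Lemmas~\ref{lem:clifford} and~\ref{lem:cind}, the packet $\Pi_{\eta^{(j)}}$ has a supercuspidal member $\cInd\omega_j$ with $\omega_j\subset R_\eta(\chi_j)$. By Proposition~\ref{prop:fourier} and Lemma~\ref{lem:eisenstein}, $\omega_j$ contains $\psi_i$ if and only if $i=j$.

Every pro-$p$ subgroup of $AG_{x+}$ lies in $G_{x+}$. So by Mackey's formula, all the $R_\eta(\chi)$ have the same restriction to $N_x$, and this restriction contains every $\psi_i$. If $\chi_j\ne1$, then $\omega_j=R_\eta(\chi_j)$ would contain every $\psi_i$, a contradiction. So the $\omega_j$ are the $\ell$ constituents of $R_\eta$. Only $\omega_0$ contains $\psi_{f_\eta}$, and $\pisc(\eta)\in\Pi_\eta$.

If $\ell=3$, the same argument gives $\pisc(\eta^{-1})\in\Pi_\eta$. This is the other supercuspidal member, by Lemma~\ref{lem:clifford}(3) and Lemma~\ref{lem:cind}.
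\end{proof}

The hypothesis of Proposition~\ref{prop:wild} is verified in the next two sections.

\section{Size $2$ mixed packets}

In this section $\ell=2$. Write $\{\delta,\delta'\}=\{\alpha,\lambda\}$, and assume
\begin{equation}\label{eq:hyp}
\delta=\alpha,\qquad\text{or}\qquad\delta=\lambda,\ p\ne3,\ q>2.\tag{$*$}
\end{equation}
For the packets $\Pi_\eta$ we may take $\delta=\alpha$, so there \eqref{eq:hyp} is no restriction.

\subsection{Characters near $s\in G_2$}\label{sec:s2}

Let $C=\mu_{q+1}\times C_+$ be the norm-one group of $F'$, with $C_+$ its pro-$p$ part. Let $\zeta$ generate $\mu_{q+1}$ and put $s=\delta'^\vee(\zeta)\in A$. The roots other than $\pm\delta$ take the values $\zeta^{\pm1}$, $\zeta^{\pm2}$ and, if $\delta=\lambda$, $\zeta^{\pm3}$ on $s$. None of these is $1$. So the centralizer $L$ of $s$, which is connected, has roots $\pm\delta$. Put $L_+=L\cap G_{x+}$.

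The image of $s$ in $\sG$ is regular in the anisotropic torus $\sS$, so it lies in no proper parabolic over $k$. Since fixed sets are convex, each element of $sL_+$ fixes only the point $x$ of the building. In particular $L$ fixes $x$ and is anisotropic. Its adjoint group is therefore $PD^\times$, for the quaternion division algebra $D$. The center of $L$ is the unramified torus $\delta'^\vee(C)$. Hence $L\cap G_{x,r}$ maps onto the Moy--Prasad subgroup $PD^\times_r$ for each $r>0$, and $L_+$ maps onto the pro-$p$ radical $PD^\times_+$.

\begin{proposition}\label{prop:descent}
Let $\tau$ be a discrete series of $\PGL_2(F)$ whose Jacquet--Langlands transfer $\tau'$ has positive depth. Let $\xi$ be an irreducible constituent of $\tau'|_{PD_+^\times}$, inflated to $L_+$. Then some member of $\Pi_{\tau,\delta}$ contains the Glauberman correspondent $\rho_\xi$ for the action of $\langle s\rangle$ on $G_{x+}$.
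\end{proposition}
\begin{proof}
Let $\gamma=su$ be strongly regular, with $u\in L_+$.

\emph{The matching classes.} The Weyl conjugates of $\kappa$ correspond to the three subsystems of $\Phi$ of type $A_1\times\tilde A_1$. The torus $T_\gamma$ is conjugate to $S$ under $L(\bar F)$, so the Galois group acts on it through $\langle-1,s_\delta\rangle=W(\Phi_H)$. Hence $\Phi_H$ always gives a matching class $\gamma_1$. Both reflections in $W(\Phi_H)$ interchange the other two subsystems. So these give classes $\gamma_2,\gamma_3$ exactly when $T_\gamma$ splits over $F'$, with Frobenius acting by $-1$.

\emph{The first term.} Apply \eqref{eq:ecr} to $\Pi_1$. The representations $\pi(1)$ and $\pisc[1]$ have depth zero, and $\gamma$ is elliptic and fixes only $x$. By \cite[\S III.4]{SS}, their characters at $\gamma$ are the traces of $s$ on their $G_{x+}$-invariants. Also $\Ch_{\St_H}=1$ on elliptic elements. So $\sum_i\Delta(\gamma_i,\gamma)$ is a constant $m$.

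If $T_\gamma$ is ramified, this says $\Delta(\gamma_1,\gamma)=m$. Such tori exist in $L$, so $m\ne0$. On an unramified torus, Lemma~\ref{lem:unr} shows that $\Delta(\gamma_1,\gamma)$ is a constant $m'$, and that the other two terms add up to $m''(-q)^{v(\delta(\gamma)-1)}$ with $m''$ constant. The exponent varies, so $m''=0$ and $m'=m$. Thus $\Delta(\gamma_1,\gamma)=m$ on all of $sL_+$. By the Jacquet--Langlands character relation, the first term of \eqref{eq:ecr} for $\Pi_{\tau,\delta}$ is $m\tr\tau'(u)$.

\emph{The other terms.} Let $i\in\{2,3\}$, and let $\delta_i$ be a root of the corresponding subsystem with the same length as $\delta$. Identify $C$ with the unramified torus of $PD^\times$ by means of a root. Then $\Ch_\sigma(\gamma_i)=\tr\tau'(\delta_i(\gamma))$.

Multiply $\gamma$ by $\delta'^\vee(z)$ with $z\in C_+$. This changes neither $\xi(u)$ nor, by Lemma~\ref{lem:unr}, $\Delta(\gamma_i,\gamma)$. The integer $\langle\delta_i,\delta'^\vee\rangle$ is $\pm1$ if $\delta=\alpha$ and $\pm3$ if $\delta=\lambda$, so it is prime to $p$. Hence $\delta_i(\gamma)$ runs uniformly over $\delta_i(s)C_+$. Since $\delta_i(s)\ne1$, its centralizer in $PD_+^\times$ is $C_+$. By \eqref{eq:coset}, the average of $\tr\tau'$ over this coset is the trace of $\delta_i(s)$ on the $PD_+^\times$-invariants of $\tau'$, which are zero.

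Altogether,
\[
\int_{L_+}\Theta(su)\overline{\tr\xi(u)}\,du=m\dim\Hom_{PD_+^\times}(\xi,\tau')\ne0,
\]
and Lemma~\ref{lem:detect} applies.
\end{proof}

\subsection{The packet of $\pi(\eta)$}

\begin{theorem}\label{thm:two}
Let $F$ be any $p$-adic field, and let $\eta,\eta'$ be ramified quadratic characters. Then $\pisc(\eta)$ is irreducible and supercuspidal, of the same depth as $\eta$, and
\[
\Pi_\eta=\{\pi(\eta),\pisc(\eta)\}.
\]
The character $\Ch_{\pi(\eta)}+\Ch_{\pisc(\eta')}$ is stable on $G$ if and only if $\eta'=\eta$.
\end{theorem}
\begin{proof}
For odd $p$, the packet is given by Proposition~\ref{prop:tame}. For $p=2$, apply Proposition~\ref{prop:descent} with $\delta=\alpha$ and $\tau'=\eta\circ\Nrd$. Then $\xi$ is an $A$-invariant character of $L_+$. On $\Nm\,\mu(z)\in S_+$ it takes the value $\eta(\Nm\,z)^{\langle\alpha,\mu\rangle}$. Since $\alpha\equiv\lambda$ modulo $2$, we have $\xi|_{S_+}=\theta|_{S_+}$. Computing the Glauberman correspondence in stages along $\langle s\rangle\subset A$ gives $\rho_\xi=\rho_\theta$. So Proposition~\ref{prop:wild} applies and gives the packet.

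Irreducibility and the depth come from Lemma~\ref{lem:cind}. The last assertion follows from Theorem~\ref{thm:tak} and Lemma~\ref{lem:atomic}.
\end{proof}

\subsection{Packets attached to supercuspidals of $\PGL_2$}

Let $\tau$ be supercuspidal, with $\tau'$ of depth $r>0$. Let $\xi$ and $\rho_\xi$ be as in Proposition~\ref{prop:descent}. Put $e=\sum_\rho\dim\rho\cdot\overline{\tr\rho}$, where $\rho$ runs over the distinct $G_x$-conjugates of $\rho_\xi$.

\begin{theorem}\label{thm:tau}
Assume \eqref{eq:hyp}. The supercuspidal member of $\Pi_{\tau,\delta}$ is $\cInd_{G_x}^G\omega$, where $\omega$ is cuspidal of depth $r$ and contains $\rho_\xi$. For $g\in G_x$,
\[
\tr\omega(g)=-\int_{G_{x+}}e(h)\sum_{\gamma_H}\Delta(\gamma_H,gh)\,\Ch_\sigma(\gamma_H)\,dh.
\]
\end{theorem}
\begin{proof}
The representation $\rho_\xi$ is trivial on $G_{x,r+}$. The group $V=G_{x,r}/G_{x,r+}$ acts on it by an $s$-invariant character $\psi\circ\Lambda$. On $V^s$ this is the inflation of a nontrivial character of $PD^\times_r/PD^\times_{r+}$. We claim that every irreducible representation of $G_x$ containing $\rho_\xi$ is cuspidal of depth $r$.

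If $r\in\Z$, then $V^s=\Lie\sS(k)$, and there $\Lambda$ is a nonzero multiple of $d\delta$. For $a\in\Phi_x$, the integer $\langle\delta,a^\vee\rangle$ is $\pm1$, or possibly $\pm3$ if $\delta=\lambda$. So $\Lambda$ is regular, and Lemma~\ref{lem:regular} applies.

If $r\in\frac12+\Z$, the weights of $V$ are $\Phi\smallsetminus\Phi_x$. Under the cover $\SL_2\times\SL_2$ of $\sG$, the dual $V^*$ is the tensor product of the standard representation with the space of binary cubic forms. So $\Lambda$ defines a pencil of cubic forms over $k$. The functional $\Lambda$ is supported on the $\sS$-weights $\pm\delta$. Both components are nonzero, because Frobenius interchanges them. The pencil is therefore
\[
\langle U^2\bar U,\,U\bar U^2\rangle\quad(\delta=\alpha),\qquad\langle U^3,\,\bar U^3\rangle\quad(\delta=\lambda),
\]
for independent conjugate linear forms $U,\bar U$ over $k'$. Neither pencil has a $k$-rational base point. Neither has a nonzero $k$-rational member with a triple root; for the second this uses $p\ne3$.

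Now take any split maximal torus of $\sG$, and write the weights of $V$ as $(\pm1,\pm1)$ and $(\pm1,\pm3)$. Up to the Weyl group, a nonzero real cocharacter is positive on $(1,3)$, on $(1,1)$, and on at least one of $(-1,3)$ and $(1,-1)$. If $\Lambda$ killed these weight spaces, the pencil would have a rational base point in the first case, and a rational member with a triple root in the second. This proves the claim.

By the claim and Lemma~\ref{lem:cind}, the generic member of $\Pi_{\tau,\delta}$ does not contain $\rho_\xi$, so $e$ kills it. By Proposition~\ref{prop:descent}, the other member is $\cInd\omega$ with $\omega\supset\rho_\xi$, and $e$ projects it onto $\omega$. The formula now follows from \eqref{eq:ecr}.
\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:tau} includes the non-dihedral $\tau$ that exist for $p=2$. The formula determines $\omega$ from $\tau$, but we have not evaluated it in closed form. We do not treat $\tau$ of depth zero, nor $\delta=\lambda$ when $p=3$ or $q=2$.
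\end{remark}

\section{Size $3$ mixed packets}

In this section $\ell=3$.

\subsection{Characters near $s\in G_2$}\label{sec:s3}

\begin{proposition}\label{prop:cubic}
Let $p=3$ and let $\eta$ be a ramified cubic character. Then some member of $\Pi_\eta$ contains $\rho_\theta$.
\end{proposition}
\begin{proof}
Let $s$ generate $A$. No root is trivial on $s$, so its centralizer in $G_{x+}$ is $S_+$, and $a(su)-1$ is a unit for all $a\in\Phi$ and $u\in S_+$. The Weyl conjugates of $\kappa$ are $\kappa^{\pm1}$, and $c$ fixes both. Under the two resulting embeddings of $S$ in $H$, the character $\eta_H$ pulls back to $\theta^{\pm1}$. By \eqref{eq:ecr} and Lemma~\ref{lem:unr},
\[
\Theta_\eta(su)=m_+\theta(u)+m_-\theta(u)^{-1},\qquad u\in S_+,
\]
with nonzero constants $m_\pm$. Since $\theta|_{S_+}$ has order $3$, the integral of this function against $\theta^{-1}$ is $m_+$. Now apply Lemma~\ref{lem:detect}.
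\end{proof}

\subsection{The packet of $\pi(\eta)$}

\begin{theorem}\label{thm:three}
Let $F$ be any $p$-adic field, and let $\eta,\eta',\eta''$ be ramified cubic characters. Then $\pisc(\eta)$ is irreducible and supercuspidal, of the same depth as $\eta$, and
\[
\Pi_\eta=\{\pi(\eta),\pisc(\eta),\pisc(\eta)^\vee\}.
\]
The character $\Ch_{\pi(\eta)}+\Ch_{\pisc(\eta')}+\Ch_{\pisc(\eta'')^\vee}$ is stable on $G$ if and only if $\eta'=\eta''\in\{\eta,\eta^{-1}\}$.
\end{theorem}
\begin{proof}
The supercuspidal members are $\pisc(\eta^{\pm1})$, by Proposition~\ref{prop:tame} if $p\ne3$ and by Propositions~\ref{prop:cubic} and~\ref{prop:wild} if $p=3$. With Lemma~\ref{lem:cind} and \eqref{eq:dual}, this gives the first assertions. By Theorem~\ref{thm:tak} and Lemma~\ref{lem:atomic}, the sum is stable exactly when its three terms are the members of $\Pi_\eta$. This means $\{\eta',\eta''^{-1}\}=\{\eta,\eta^{-1}\}$.
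\end{proof}

\end{document}
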